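\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\uu}{\mathbf u}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fd}{\mathfrak d}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\begin{document}

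\title[MHD threshold without background field]{On the Sobolev Stability Threshold for the 3D MHD Equations near Plane and Keplerian Shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the threshold exponent of Couette flow in the 3D magnetohydrodynamics (MHD) equations when no magnetic field is imposed. Let $\mu$ be the minimum of viscosity and resistivity. Without rotation, perturbations of size $c\mu$ in $H^N$, $N>\frac52$, stay small and relax. For every Rayleigh-stable rotation of the shearing box, including the Keplerian one, and at any fixed magnetic Prandtl number, the same holds for perturbations of size $\mu^\gamma$ in $H^{N(\gamma)}$, for every $\gamma>1$. In both cases no exponent below $1$ is possible.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The incompressible MHD equations in a rotating frame,
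\begin{align*}
\p_tV+V\cdot\nabla V+\beta e_3\times V+\nabla\pi&=\nu\Delta V+B\cdot\nabla B,\\
\p_tB+V\cdot\nabla B&=\kappa\Delta B+B\cdot\nabla V,\\
\nabla\cdot V=\nabla\cdot B&=0,
\end{align*}
describe a conducting fluid with viscosity $\nu\in(0,1]$, resistivity $\kappa\in(0,1]$ and Coriolis parameter $\beta\in\R$. For every $\beta$ they have the stationary solution
\begin{equation}\label{couette}
V_s=ye_1,\qquad B_s=0 .
\end{equation}
We consider plane Couette flow, $\beta=0$, and the Rayleigh-stable range $\beta(\beta-1)>0$. The value $\beta=\frac43$ gives Keplerian shear, the local model of an accretion disk \cite{HGB}.

In these cases \eqref{couette} is linearly stable. Nevertheless, simulations of Keplerian shear show that perturbations of finite amplitude can sustain a magnetic field and turbulence through the magnetorotational instability \cite{BH91,FPLH}. In the scenario of \cite{ROP,ROPC}, the shear stretches a field of size $\kappa$ into a streamwise field of size one, which is then unstable to $x$-dependent perturbations. We ask whether a much smaller perturbation can also lead away from \eqref{couette}.

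Following the shear, we set
\[
u(t,x,y,z)=V(t,x+ty,y,z)-ye_1,\qquad b(t,x,y,z)=B(t,x+ty,y,z).
\]
With $\nabla_t=(\p_x,\p_y-t\p_x,\p_z)$, $\Delta_t=\nabla_t\cdot\nabla_t$ and the corresponding Leray projection $\PP_t$, the equations become
\begin{align}\label{mhd}
\begin{split}
\p_tu+u_2e_1-2\nabla_t\Delta_t^{-1}\p_xu_2+\beta\PP_t(e_3\times u)-\nu\Delta_tu&=\PP_tNL^u,\\
\p_tb-b_2e_1-\kappa\Delta_tb&=NL^b,
\end{split}
\end{align}
where
\[
NL^u=b\cdot\nabla_tb-u\cdot\nabla_tu,\qquad NL^b=b\cdot\nabla_tu-u\cdot\nabla_tb .
\]
We pose \eqref{mhd} on $\T\times\R\times\T$ or on $\T^3$, where $\T=\R/2\pi\mathbb Z$. The second choice is the \emph{shearing box}. A pair $(u,b)$ is \emph{admissible} if $\nabla_t\cdot u=\nabla_t\cdot b=0$ and, on $\T^3$, the means of $u$ and $b_2$ vanish. The mean $b_{av}$ of $b$ is then conserved. On $\T\times\R\times\T$ we put $b_{av}=0$.

Our notion of stability follows the formulation in \cite{Liss}.

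\begin{defi}[Stability threshold]
Let $\mu=\min(\nu,\kappa)$. An exponent $\gamma$ is a stability threshold in $H^N$ if for every $\delta>0$ there is $c>0$ with the following property. For all sufficiently small $\mu$, admissible data with $\|(u,b)_{in}\|_{H^N}\le c\mu^\gamma$ generate a global solution such that
\[
\sup_{t\ge0}\|(u,b)\|_{L^\infty}\le\delta,\qquad \lim_{t\to\infty}\|(u,b-b_{av})\|_{L^\infty}=0 .
\]
If $\beta\ne0$, the ratio $\nu/\kappa$ is kept in a fixed compact subset of $(0,\infty)$.
\end{defi}

The known results closest to ours fall into three groups.
\begin{itemize}
\item For the 3D Navier--Stokes equations, Bedrossian, Germain and Masmoudi proved $\gamma=\frac32$ in Sobolev spaces \cite{BGM} and $\gamma=1$ in Gevrey classes \cite{BGM2}. Wei and Zhang \cite{WZ} reached $\gamma=1$ in $H^2$; see \cite{CWZ} for a channel. With Rayleigh-stable rotation, the exponents $1$, $\frac89$ and $\frac56$ were obtained on $\T\times\R\times\T$, in various norms, in \cite{HSX}, \cite{CDW} and \cite{LSWWZ}.
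\item For the non-rotating 3D MHD equations with a strong imposed field in a Diophantine direction, Liss \cite{Liss} proved $\gamma=1$. Unequal diffusivities are treated in \cite{RZZ} and rational directions in \cite{WXZ,Kn}. These works use the Alfv\'en oscillations created by the imposed field, as do the two-dimensional results \cite{Dolce,KZ}.
\item Without an imposed field, a threshold in a two-dimensional channel was recently established in \cite{LWZ}.
\end{itemize}
We know of no threshold result for \eqref{couette} in three-dimensional MHD, with or without rotation.

We first record that exponents below $1$ are excluded. This is elementary and rests on classical mechanisms. The growing solutions are the channel modes of \cite{BH91,GX}.

\begin{pro}[Instability above the threshold]\label{prop:inst}
In the settings of Theorems \ref{thm:plane} and \ref{thm:rot} there is $c_1>0$ such that, for every $\mu$, there are smooth admissible data with $b_{av}=0$ and
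\[
\|(u,b)_{in}\|_{H^N}\le C_N\mu\quad\text{for all }N,\qquad \sup_t\|(u,b)\|_{L^\infty}\ge c_1 .
\]
Thus no $\gamma<1$ is a stability threshold in any $H^N$. If $\beta>1$ and $\kappa\le(\beta+3)^{-1}$, there are moreover admissible data on $\T^3$, of size $C_N\kappa$ and with $b_{av}\ne0$, whose solution grows exponentially for all time.
\end{pro}

Our main results give the matching stability.

\begin{theorem}[Plane shear]\label{thm:plane}
Let $\beta=0$, $\gamma=1$ and $N>\frac52$, and let the domain be $\T\times\R\times\T$ or $\T^3$. There is $c_0>0$ such that, for all $\nu,\kappa\in(0,1]$ and all admissible data with
\[
\|(u,b)_{in}\|_{H^N}=\eps\le c_0\mu^\gamma,
\]
the solution of \eqref{mhd} is global and $(u,b-b_{av})\to0$ in $L^\infty$. Writing $\bar f$ for the $x$-average and $f_{\neq}=f-\bar f$, we have
\begin{align}\label{main}
\begin{split}
\|(\bar u_2,\bar u_3,\bar b_2,\bar b_3)\|_{L^2\cap L^\infty}&\lesssim\eps,\\
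\|(\bar u_1,\bar b_1)\|_{L^2\cap L^\infty}&\lesssim\eps\big(1+\min(t,\mu^{-1})\big),\\
\|u_{\neq}\|_{L^2\cap L^\infty}+\langle t\rangle^{-1}\|b_{\neq}\|_{L^2\cap L^\infty}&\lesssim\eps\exp\Big(-\tfrac t6\sqrt{\mu^\gamma\min(t,\mu^{-1})}\Big).
\end{split}
\end{align}
In particular $\|(u,b)\|_{L^\infty}\lesssim\eps/\mu$ for all times.
\end{theorem}

\begin{theorem}[Rotating shear]\label{thm:rot}
Let $\beta(\beta-1)>0$, $P\ge1$, $1<\gamma\le\frac32$ and $N\ge13+\frac5{\gamma-1}$, and let the domain be $\T^3$. There are $c_0,\mu_0>0$ such that the conclusions of Theorem \ref{thm:plane} hold whenever $P^{-1}\le\nu/\kappa\le P$, $\mu\le\mu_0$, and the data are admissible with
\[
\|(u,b)_{in}\|_{H^N}=\eps\le c_0\mu^\gamma .
\]
\end{theorem}

Some remarks on the statements and the proof are in order.
\begin{itemize}
\item In both settings the infimum of all Sobolev thresholds equals $1$. For Keplerian shear this shows that, at the level of exponents, no regular perturbation is more dangerous than the seed field of \cite{ROP,ROPC}. For $\beta=0$ the infimum is attained. For $\beta\neq0$ we do not treat the endpoint $\gamma=1$.
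\item For $b=0$, Theorem \ref{thm:plane} recovers the exponent of \cite{WZ}, with slightly more regularity and faster decay of $u_{\neq}$. The proof is a contraction argument and needs no nonlinear change of coordinates.
\item The main difficulty comes from the \emph{streaks} $\bar u_1,\bar b_1$. They reach size $\eps/\mu$, far above the enhanced dissipation rate $\mu^{1/3}$. With rotation, a streamwise field also amplifies short waves by very large factors \cite{BH92}. We use that diffusion makes the streaks analytic faster than they grow. Near the critical times our weight acts as a complex translation of $y$ by an amount $\rho$, which turns the shear into a damping of rate $\rho|k|$. This absorbs streaks of size $c\rho^2$, and $\rho^2=\mu t$ is exactly what diffusion provides. Analytic weights of parabolic type go back to \cite{FT,LR}, and Fourier majorants to \cite{LS}.
\item With rotation, the Lorentz force of the streak is not integrable in time at the required size. We remove it by means of an oscillatory coupling, a device used in \cite{Liss} and \cite[Section 3.1]{KZ}. There the coupling comes from an imposed field, and here it comes from the Coriolis force. The part which cannot be removed drives a zonal flow that refracts inertial waves. We control these waves in Gevrey norms built from iterates of an elliptic operator, in the spirit of \cite{KN}.
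\end{itemize}

We proceed in four steps.
\begin{itemize}
\item Section \ref{sec:lin} bounds the linearized evolution in the weighted setting.
\item Section \ref{sec:boot} estimates the nonlinear terms. This proves Theorem \ref{thm:plane} and reduces Theorem \ref{thm:rot} to a bound on the low frequencies of $\bar u$.
\item Section \ref{sec:low} proves this bound.
\item Section \ref{sec:inst} proves Proposition \ref{prop:inst}.
\end{itemize}

\subsection{Notations and conventions}
We write $\wedge$ and $\vee$ for minimum and maximum, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $f_\perp=(f_2,f_3)$ and $\uu=(u,b)$. Implicit constants depend only on $\beta,\gamma,N$ and, if $\beta\neq0$, on $P$. Frequencies are denoted by $\xi=(k,\eta,l)$, and
\[
\eta_t=\eta-kt,\qquad\xi_t=(k,\eta_t,l).
\]
Integrals in $\xi$ include sums over the discrete variables. The Fourier transform is normalized so that products become convolutions. Admissible fields satisfy
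\begin{equation}\label{zerozero}
\hat u_2(0,\eta,0)=\hat b_2(0,\eta,0)=0 .
\end{equation}

Put $\sigma=\mu^\gamma$, so that $\mu^{3/2}\le\sigma\le\mu$, and
\[
\rho(t)=\sqrt{\sigma(t\wedge\mu^{-1})},\qquad I(t)=\int_0^t\rho,\qquad\tau(t)=\frac2{\sigma^{1/3}+\rho(t)},\qquad\tau_0=2\sigma^{-1/3}.
\]
Then $\rho\le1\le\tau\le\tau_0\le2/\mu$, and $\rho(s)\ge\sqrt{s/t}\,\rho(t)$ for $s\le t$. It follows that
\begin{equation}\label{elem}
I(t)-I(s)\ge\tfrac23(t-s)\rho(t),\quad\ \rho\tau\le2,\quad\ t\wedge\tau_0\lesssim\frac{\rho^2}\sigma,\quad\ \tau_0(t\wedge\tau_0)\lesssim\frac\rho\sigma .
\end{equation}
For the last bound, use $\tau_0(t\wedge\tau_0)\le\tau_0^{3/2}(t\wedge\tau_0)^{1/2}$.

For $N'\ge1$ our weight is $A=\langle\xi\rangle^{N'}e^{\Phi}$, where
\[
\Phi(t,\xi)=\big|\rho\eta_t+\tfrac12kI\big|+\rho|l|+\tfrac14I\,\one_{k\ne0}+\tfrac14\mu t\,\one_{(k,l)\ne0}\one_{\beta=0}.
\]
Each of the four terms is subadditive in $\xi$. Transient growth is measured by
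\[
m(t,\xi)=\begin{cases}\tau(t)\wedge\langle\xi\rangle,&k\ne0,\\ \tau_0\wedge\langle\xi\rangle,&k=0,\end{cases}\qquad
G(t,\xi)=\begin{cases}t\wedge\tau(t),&k\ne0,\\ \sigma^{-1}\rho\,(\rho\wedge\langle\xi\rangle^{-1}),&k=0.\end{cases}
\]
Note that $m\ge1$ and $G\lesssim\rho^2/\sigma\le1/\mu$. Finally, velocity streaks live on the set
\[
\Sigma=\{k=0\}\ \text{ if }\beta=0,\qquad\Sigma=\{k=l=0\}\ \text{ if }\beta\ne0 .
\]

\section{Linear stability}\label{sec:lin}

Without its right-hand sides, \eqref{mhd} is a family of ordinary differential equations indexed by $\xi$. For $0\le s\le t$ define
\[
K(t,s,\xi)=\exp\Big(-\frac{t-s}{128}\Big[\mu|\xi_s|^2+\one_{k\ne0}\big(\sigma^{1/3}+|k|\rho(t)\big)\Big]\Big).
\]

\begin{prop}[Linear stability]\label{prop:lin}
Let $(u,b)$ be an admissible solution of the linearized equations on $[s,t]$, and let $E=e^{\Phi(t,\xi)-\Phi(s,\xi)}$. Then
\begin{equation}\label{linb}
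E|\hat b_\perp(t)|\lesssim K|\hat b_\perp(s)|,\qquad E|\hat b_1(t)|\lesssim K\big(|\hat b_1(s)|+G(t,\xi)|\hat b_\perp(s)|\big).
\end{equation}
For $\xi\in\Sigma$ the same bounds hold for $\hat u$. For $\xi\notin\Sigma$,
\begin{equation}\label{linu}
E|\hat u(t)|\lesssim K|\hat u(s)|\cdot\begin{cases}m(t,\xi),&k\ne0,\\1,&k=0.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
\textbf{The weight:} Let $D=\mu\int_s^t|\xi_{t'}|^2dt'$. The mean square of an affine function on an interval is at least a quarter of its largest square. Hence
\begin{equation}\label{D}
D\ge\tfrac14\mu(t-s)\max_{[s,t]}|\xi_{t'}|^2\ge\tfrac1{16}\mu k^2(t-s)^3 .
\end{equation}
The function $\phi=\rho\eta_t+\frac12kI$ satisfies $\dot\phi=\dot\rho\eta_t-\frac12k\rho$, with $0\le\dot\rho\le\rho/(2t)$. If $k\phi>0$, then $\p_t|\phi|\le\frac\rho{2t}|\eta_t|-\frac12|k|\rho$. If $k\phi\le0$, then $\rho|\eta_t|\ge\frac12|k|I\ge\frac13|k|t\rho$, and so
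\[
\p_t|\phi|\le\frac\rho{2t}|\eta_t|+\frac12|k|\rho\le\frac{7\rho}{2t}|\eta_t|-\frac12|k|\rho .
\]
Since $\rho/t\le\sqrt{\mu/t}$, in both cases
\[
\p_t\Phi\le4\sqrt{\mu/t}\,|\xi_t|+\tfrac14\mu|\xi_t|^2-\tfrac14|k|\rho .
\]
By \eqref{D}, the integral of the first term over $[s,t]$ is at most $16\sqrt D\le\frac14D+256$. Using \eqref{elem} and then \eqref{D} again, we get
\begin{equation}\label{kernel}
Ee^{-D}\lesssim\exp\big(-\tfrac12D-\tfrac16|k|\rho(t)(t-s)\big)\lesssim K^2 .
\end{equation}
Diffusion multiplies $\hat u$ and $\hat b$ by scalar factors not exceeding $e^{-D}$. It therefore remains to study the ideal evolution, and one factor $K$ is available to absorb its growth.

\textbf{The magnetic field:} Here $\hat b_\perp$ is constant and $\hat b_1(t)=\hat b_1(s)+(t-s)\hat b_2(s)$. By \eqref{zerozero} we may assume $(k,l)\ne0$, and we need $(t-s)K\lesssim G(t,\xi)$. This is immediate for $k\ne0$. For $k=0$ we have $|\xi|\ge1$ and $(t-s)K\lesssim t\wedge(\mu|\xi|^2)^{-1}$. This quantity is at most $\rho^2/\sigma$. Taking the geometric mean with $(\sigma|\xi|^2)^{-1}$, it is also at most $\rho/(\sigma|\xi|)$. This proves \eqref{linb}. For $\xi\in\Sigma$, the equation for $\hat u$ differs only in the sign of the stretching term.

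\textbf{The velocity:} For $(k,l)\neq0$ let $Q=|\xi_t|^2\hat u_2$ and $W=l\hat u_1-k\hat u_3$. Using $\xi_t\cdot\hat u=0$, one finds
\[
\dot Q=-\beta lW,\qquad\dot W=(\beta-1)\frac{lQ}{|\xi_t|^2},\qquad(k^2+l^2)|\hat u|^2=\frac{|Q|^2}{|\xi_t|^2}+|W|^2 .
\]
For $k\neq0$ we have
\begin{equation}\label{ratio}
\frac{|\xi_s|}{\min_{[s,t]}|\xi_{t'}|}\lesssim\langle t-s\rangle\wedge\langle\xi\rangle .
\end{equation}
Indeed, $|\xi_s|\le|\xi_{t'}|+|k|(t-s)$. Moreover, the ratio equals $1$ unless $s<\eta/k$, in which case $|\xi_s|\le|\xi|$.

Let $\beta(\beta-1)>0$. The energy $|\beta-1||Q|^2/|\xi_t|^2+|\beta||W|^2$ has derivative $|\beta-1||Q|^2\p_t|\xi_t|^{-2}$. It is conserved if $k=0$, and otherwise grows at most by the square of the ratio in \eqref{ratio}.

Let $\beta=0$ and $k\ne0$. Then $Q$ is constant, and besides \eqref{ratio} we need
\[
|l||\xi_s|\int_s^t|\xi_{t'}|^{-2}dt'\lesssim\langle t-s\rangle\wedge\langle\xi\rangle .
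\]
We have $|kl|\int_\R|\xi_{t'}|^{-2}dt'\le\pi$. Together with $|\xi_s|\le|\xi_{t'}|+|k|(t-s)$ this gives the bound $(1+\pi)(t-s)$. If $s\le\eta/k$, it also gives the bound $\pi|\xi|$. If $s>\eta/k$, then $|\xi_{t'}|^2\ge|\xi_s|^2+k^2(t'-s)^2$, which gives the bound $\pi|l|$.

Thus for $k\ne0$ the ideal growth factor is $O(\langle t-s\rangle\wedge\langle\xi\rangle)$ in all cases. As $\langle t-s\rangle K\lesssim\tau(t)$, this yields \eqref{linu}.
\end{proof}

\section{Bootstrap hypotheses and outline of proof}\label{sec:boot}

We call $M(\xi)\ge0$ a \emph{majorant} of $\uu$ on $[0,T]$ if, for all $t\le T$,
\begin{align}\label{maj}
\begin{aligned}
A|\hat u_\perp|&\le mM,&\qquad A|\hat u_1|&\le(m+G\one_\Sigma)M,\\
A|\hat b_\perp|&\le M,&A|\hat b_1|&\le(1+G)M .
\end{aligned}
\end{align}
Let $\cX^{N'}_T$ be the Banach space of admissible pairs whose Fourier transform is continuous in $t$ for almost every $\xi$, normed by the $L^1\cap L^2$ norm of the least majorant. For a source term $f$ set
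\[
\cI[f](t,\xi)=\int_0^tK(t,s,\xi)A(s,\xi)|\hat f(s,\xi)|\,ds .
\]

\begin{prop}[Control of errors]\label{prop:err}
If $\uu$ is admissible with majorant $M$ on $[0,T]$, then for $t\le T$
\begin{align*}
\cI[NL^u_\perp]+\cI[NL^b_\perp]&\lesssim\sigma^{-1}M*M,\\
\cI[NL^u_1]&\lesssim\sigma^{-1}(1+G\one_{k=0})\,M*M,\\
\cI[NL^b_1]&\lesssim\sigma^{-1}(1+G)\,M*M .
\end{align*}
If $k=0$, and either $t\le\sigma^{-1/2}$ or $|\xi|\ge\mu^{-1/2}$, then also
\begin{equation}\label{improved}
\cI[NL^u_1]\lesssim\sigma^{-1}m\,M*M .
\end{equation}
\end{prop}

Write Duhamel's formula for \eqref{mhd} as $\uu=\uu_{lin}+\cB(\uu,\uu)$, with $\cB$ bilinear and symmetric. Both terms are admissible. By Proposition \ref{prop:lin}, $\uu_{lin}$ has the majorant $C\langle\xi\rangle^{N'}|\hat\uu_{in}|$, so that
\begin{equation}\label{data}
\|\uu_{lin}\|_{\cX^{N'}_\infty}\lesssim\eps\qquad\text{if }N>N'+\tfrac32 .
\end{equation}
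By Propositions \ref{prop:lin} and \ref{prop:err}, $\cB(\uu,\uu)$ satisfies \eqref{maj} with $C\sigma^{-1}M*M$ in place of $M$. The only exception is its velocity part in the range
\begin{equation}\label{bad}
\beta\ne0,\qquad k=0,\quad l\ne0,\qquad|\xi|<\mu^{-1/2},\qquad t>\sigma^{-1/2}.
\end{equation}
This range is covered by the next proposition, which is proved in Section \ref{sec:low}.

\begin{prop}[Low frequency estimate]\label{prop:low}
In the setting of Theorem \ref{thm:rot}, suppose that $T\ge\sigma^{-1/2}$ and that the solution satisfies the bootstrap hypothesis
\begin{equation}\label{boot}
\|\uu\|_{\cX^1_T}\le\sqrt{\eps\sigma}.
\end{equation}
Then $|\hat u|\lesssim\eps\langle\xi\rangle^{-4}e^{-\Phi}$ for $t\le T$ in the range \eqref{bad}. Moreover,
\[
\int_{\sigma^{-1/2}}^T\|\nabla\bar\uu\|_{L^2}^2dt\lesssim\eps^2\mu^{-3}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
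The range \eqref{bad} is empty. By Young's inequality and polarization, $\cB$ has norm $O(\sigma^{-1})$ on $\cX^1_\infty$. For small $c_0$, the contraction principle gives a solution with
\begin{equation}\label{fixed}
\|\uu\|_{\cX^1_\infty}\lesssim\eps,\qquad\|\uu-\uu_{lin}\|_{\cX^1_\infty}\lesssim\eps^2/\sigma .
\end{equation}
It is bounded in $H^1\cap W^{1,\infty}$. By the usual uniqueness and continuation criteria it is therefore the strong solution. The bounds \eqref{main} follow from \eqref{maj}, since $m\le\langle\xi\rangle$ and $I\ge\frac23t\rho$.

It remains to prove convergence. The modes with $(k,l)\ne0$ decay by the definition of $\Phi$. A mode $(0,\eta,0)$ with $\eta\ne0$ solves a forced heat equation. By \eqref{zerozero} its force involves only modes with $(k,l)\ne0$, so it also tends to zero. Dominated convergence in $\xi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rot}]
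Up to time $\sigma^{-1/2}$ the same contraction argument applies, and gives
\begin{equation}\label{short}
\|\uu\|_{\cX^{N'}_{\sigma^{-1/2}}}\lesssim\eps,\qquad1\le N'\le N-2 .
\end{equation}
Suppose that \eqref{boot} holds for some $T\ge\sigma^{-1/2}$. Using Proposition \ref{prop:low} in the range \eqref{bad} and Duhamel's formula elsewhere, we get
\[
\|\uu\|_{\cX^1_T}\le C\eps+C\sigma^{-1}(\eps\sigma)\le\tfrac12\sqrt{\eps\sigma}
\]
for small $c_0$.

The solution also extends to $\cX^1_{T+T_1}$ with $T_1>0$ independent of $T$. To see this, restart the contraction argument at time $T$, and use $m+G\lesssim\mu^{-1}$, the subadditivity of $\Phi$, and $\int_T^tK|\xi_s|ds\lesssim\sqrt{(t-T)/\mu}$. By dominated convergence, the norm is continuous in the final time as long as it is finite. Hence \eqref{boot} holds for all $T$, and $\|\uu\|_{\cX^1_\infty}\lesssim\eps$. This gives \eqref{main}.

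Each nonconstant Fourier mode of $\bar\uu$ is Lipschitz in time by \eqref{mhd}, and square integrable by Proposition \ref{prop:low}. It therefore tends to zero, and we conclude as before.
\end{proof}

The rest of this section proves Proposition \ref{prop:err}. Write $\xi=\xi'+\xi''$, and let primes denote evaluation at $(s,\xi')$ and $(s,\xi'')$. Then $A\lesssim\theta e^{-\Gamma}A'A''$, where
\[
\Gamma=\Phi'+\Phi''-\Phi\ge0,\qquad\theta=\frac{\langle\xi\rangle}{\langle\xi'\rangle\langle\xi''\rangle}\le\frac2{\langle\xi'\rangle\wedge\langle\xi''\rangle}.
\]
In particular,
\begin{equation}\label{mm}
\theta m'm''\lesssim\tau_0\wedge\langle\xi\rangle .
\end{equation}
Put $m_u=m$, $m_b=1$, $G_u=G\one_\Sigma$ and $G_b=G$. Let $f,\tilde f\in\{u,b\}$. Incompressibility gives $\hat f(\xi')\cdot\xi''_s=\hat f(\xi')\cdot\xi_s$, and therefore
\[
\cI[f\cdot\nabla_s\tilde f_j]\lesssim\int\Big(\int_0^tKe^{-\Gamma}\big(\fs_{reg}+\one_{j=1}\fs_{str}\big)ds\Big)M(\xi')M(\xi'')\,d\xi',
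\]
where
\begin{gather*}
\fs_{reg}=\theta\,\fd\,m''_{\tilde f},\qquad\fs_{str}=\theta\,\fd\,G''_{\tilde f},\\
\fd=\big(m'_f|\xi_s|+G'_f|k|\big)\wedge\big(m'_f|\xi''_s|+G'_f|k''|\big).
\end{gather*}
It suffices to bound the inner integral uniformly in $\xi'$.

\subsection{Estimates for the modes $k\neq0$}
Let $\fs_*=\tau_0|\xi_s|+|k|\rho(s)/\sigma$. Since $|\xi_s|e^{-c\mu(t-s)|\xi_s|^2}\lesssim(\mu(t-s))^{-1/2}$ and $\rho(s)\le\rho(t)$,
\begin{equation}\label{star}
\int_0^tK^{1/2}\fs_*\,ds\lesssim\tau_0\mu^{-1/2}\sigma^{-1/6}+\sigma^{-1}\lesssim\sigma^{-1}.
\end{equation}
The second term is the place where the damping $|k|\rho$ in \eqref{kernel} absorbs the streaks. We compare all symbols with $\fs_*$.

\textbf{Regular term:} We have $\theta m'm''|\xi_s|\lesssim\tau_0|\xi_s|$ by \eqref{mm}. Moreover, $G'm''\lesssim\rho/\sigma$ by \eqref{elem}. Indeed, if $k'=0$, then $k''\ne0$ and $G'm''\le\rho^2\tau/\sigma$. If $k'\ne0$, then $G'm''\le(s\wedge\tau_0)\tau_0$. Hence $\fs_{reg}\lesssim\fs_*$.

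\textbf{Streak term with $k''=0$:} Here $\fs_{str}\le\theta m'|\xi''|G''$ and $k'\ne0$. If $|\xi'|\le|\xi''|$, we use $\theta m'\le2$ and $|\xi''|G''\le\rho/\sigma$. Otherwise we use $\theta|\xi''|\le2$ and $m'G''\le\tau\rho^2/\sigma$. In both cases $\fs_{str}\lesssim\rho/\sigma\le\fs_*$.

\textbf{Streak term with $k''\ne0$:} This occurs only for $\tilde f=b$, and $G''=s\wedge\tau(s)$. We have $G'G''\lesssim\rho^2\tau/\sigma\lesssim\rho/\sigma$. If $f=b$, then $m'_fG''\le\tau_0$, so $\fs_{str}\lesssim\fs_*$. If $f=u$, the term belongs to $NL^b_1$, and $\fs_{str}\lesssim(1+s\wedge\tau(s))\fs_*$. From $\rho(t)-\rho(s)\le\sqrt{\sigma(t-s)}$ we obtain
\[
\frac{\tau(s)}{\tau(t)}\le1+\big(\sigma^{1/3}(t-s)\big)^{1/2}\lesssim K^{-1/2}.
\]
Thus $K\fs_{str}\lesssim(1+G(t,\xi))K^{1/2}\fs_*$.

By \eqref{star}, this proves Proposition \ref{prop:err} for $k\ne0$.

\subsection{Estimates for the $x$-averages}
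Now let $k=0$, so that $\xi_s=\xi$.

\textbf{Interactions with $k'=-k''\ne0$:} Here $\Gamma\ge\frac12I(s)$, so $e^{-\Gamma}\lesssim e^{-cs/\tau_0}$. It follows that
\[
\int_0^tKe^{-\Gamma}|\xi|\,ds\lesssim\sqrt{\tau_0/\sigma}\wedge\frac1{\sigma\langle\xi\rangle}.
\]
The first bound is the Cauchy--Schwarz inequality. It implies the second for $|\xi|\le1$, and for $|\xi|\geq1$ one integrates $K$ alone.

Since $\fd\le m'_f|\xi|$, all symbols are $O(\tau_0|\xi|)$, except for $\fs_{str}$ in the term $u\cdot\nabla_sb_1$. They contribute $O(\tau_0^{3/2}\sigma^{-1/2})=O(\sigma^{-1})$. The exceptional symbol is $O(\tau_0(t\wedge\tau_0)|\xi|)$. By \eqref{elem}, its contribution is bounded by a multiple of
\[
\frac{t\wedge\tau_0}\sigma\wedge\frac{\tau_0(t\wedge\tau_0)}{\sigma\langle\xi\rangle}\lesssim\frac{G(t,\xi)}\sigma .
\]

\textbf{Interactions with $k'=k''=0$:} If $\xi=0$, or if $l=l'=0$, then $\hat f(\xi')\cdot\xi=0$ by \eqref{zerozero}, and we discard the interaction. All others satisfy
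\begin{equation}\label{zz}
\int_0^tKe^{-\Gamma}ds\lesssim t\wedge\frac1{\mu\langle\xi\rangle^2}.
\end{equation}
This is clear for $|\xi|\ge1$. If $0<|\xi|<1$, then the domain is $\T\times\R\times\T$, $\beta=0$ and $l'=-l''\ne0$, so $\Gamma\ge\frac12\mu s$.

By \eqref{mm}, $\fs_{reg}\lesssim\langle\xi\rangle^2$, which contributes $O(\mu^{-1})$. For the streak term,
\begin{equation}\label{str}
\fs_{str}\le\theta m'|\xi''|G''\lesssim\frac{\langle\xi\rangle\rho(t)^2}\sigma\wedge\frac{\tau_0}\sigma .
\end{equation}
The first bound and \eqref{zz} give a contribution $O(\rho^2/(\sigma\mu\langle\xi\rangle))=O(G/\sigma)$. This proves the first three estimates of the proposition.

For \eqref{improved}, only the symbol \eqref{str} needs to be reconsidered. If $t\le\sigma^{-1/2}$, we use $\rho^2/\sigma\le t$ and obtain
\[
\langle\xi\rangle t\Big(t\wedge\frac1{\sigma\langle\xi\rangle^2}\Big)\le\frac1\sigma\Big(\langle\xi\rangle\wedge\frac t{\langle\xi\rangle}\Big)\le\frac{\langle\xi\rangle\wedge\sqrt t}\sigma\le\frac m\sigma .
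\]
If $|\xi|\ge\mu^{-1/2}\geq\sigma^{-1/3}$, then $m\approx\tau_0$ and the integral \eqref{zz} is $O(1)$, so the second bound in \eqref{str} suffices. This completes the proof of Proposition \ref{prop:err}.\qed

\section{Low frequency estimates}\label{sec:low}

In this section we are in the setting of Theorem \ref{thm:rot}, so $\nu\approx\kappa\approx\mu$. All functions depend on $(y,z)\in\T^2$, and $\xi=(\eta,l)$. We write $P_{\le L}$ and $P_{>L}$ for the sharp Fourier cutoffs.

The streak drives a zonal flow $U(t,y)e_1$ which may be much larger than $\mu$. Its effect on inertial waves cannot be absorbed by diffusion. We therefore use weights which commute with the wave operator modified by $U$.

\subsection{Adapted Gevrey norms}
Fix $p\in(1,2]$. Let $\Lambda\ge1$, let $0\le r(t)\le1/\Lambda$, and let $g(t,y)$ be a real trigonometric polynomial of degree at most $\Lambda$. With $[f]=\sum\langle\xi\rangle|\hat f|$, assume that
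\begin{equation}\label{small}
[g-1]+\mu^{-1}[\p_tg]+\mu^{-1}|\p_tr^2|\le\delta .
\end{equation}
The operator $\cL=-g\Delta$ is self-adjoint on $L^2(g^{-1}dy\,dz)$, with quadratic form $\|\nabla f\|_{L^2}^2$. It commutes with Fourier multipliers in $z$. Set $W_0=1$, $W_n=(1+n^{-2p}r^2\cL)^n$, and
\[
\|f\|_0^2=\sum_{n\ge0}e^{-2n}\|W_nf\|_{L^2}^2,\qquad\|f\|_j=\sum_{|\alpha|\le j}\|\p^\alpha f\|_0 .
\]
The corresponding time-dependent spaces are denoted by $\cG^j$. The term $n=0$ shows that $\|f\|_{H^j}\lesssim\|f\|_j$. Let
\[
\Psi(\xi)=c_p(r|\xi|)^{1/p},\qquad c_p=\max_{X>0}\frac{\log(1+X^{2p})-1}X>0 .
\]

\begin{lemma}\label{lem:calc}
If $\delta\le\delta_0(p)$, the following hold uniformly in $r,\Lambda,g$ and $\mu$.
\begin{enumerate}
\item[(a)] $\sup_\xi e^{\Psi/2}|\hat f|\lesssim\|f\|_0\lesssim\|e^{C\Psi}\hat f\|_{\ell^2}$.
\item[(b)] $\|f\|_j^2\approx\sum_ne^{-2n}\|W_nf\|_{H^j}^2$ for $j\le3$. If $f$ has mean zero, then $\|f\|_{j+1}\approx\|\nabla f\|_j$ and $\|f\|_{j+2}\approx\|\Delta f\|_j$ for all $j\ge0$.
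\item[(c)] $\|P_{>L}f\|_j\lesssim L^{-j'}\|f\|_{j+j'}$ for $1\le L\le1/r$.
\item[(d)] $\|f_1f_2\|_j\lesssim\|f_1\|_{j\vee8}\|f_2\|_j$.
\item[(e)] For $\nu'\in\{\nu,\kappa\}$ and $j\in\{0,1\}$,
\[
\|(\p_t+\nu'\cL)W_nf-W_n(\p_t-\nu'\Delta)f\|_{H^j}\lesssim\delta\mu\|\cL W_nf\|_{H^j}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $r>0$. Fix $n\ge1$ and put $\lambda=n^p/r\ge n\Lambda$ and $\omega=1+\lambda^{-2}\cL$, so that $W_n=\omega^n$.

\textbf{Conjugation:} For an operator $S$ and $0\le j\le n$, write $S^{(j)}=\omega^jS\omega^{-j}$. Let $\chi_\xi$ be multiplication by $e^{i(\eta y+lz)}$, and let $\cR=\nabla\cL^{-1/2}$, extended by zero on constants. We claim that, in operator norm on $L^2(g^{-1})$,
\begin{equation}\label{conj}
\|\chi_\xi^{(j)}\|\le e^{8j(|\eta|+|l|)/\lambda},\qquad\|\cR^{(j)}-\cR\|\le e^8\delta j/\lambda .
\end{equation}
This is clear for $j=0$. Suppose that it holds for some $j<n$. As $j\Lambda\le\lambda$, expanding in Fourier series shows that $(g-1)^{(j)}$ and $(\p_yg)^{(j)}$ have norm at most $e^8\delta$. For small $\delta$, the operators $g^{(j)}$, $(g^{-1})^{(j)}$ and $\cR^{(j)}$ thus have norm at most $2$. We use the identities
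\begin{gather*}
\omega S\omega^{-1}=S+[\cL,S](\lambda^2+\cL)^{-1},\\
[\cL,\chi_\xi]=\chi_\xi\,g\,\big(|\xi|^2-2i\xi\cdot\cR\cL^{1/2}\big),\qquad[\cL,\cR]=-g^{-1}(\nabla g)\cL^{1/2}.
\end{gather*}
Functions of $\cL$ commute with $\omega$, and $\|\cL^{1/2}(\lambda^2+\cL)^{-1}\|\le1/(2\lambda)$. Hence, for $|\xi|=1$,
\[
\|\chi_\xi^{(j+1)}\|\le(1+6/\lambda)\|\chi_\xi^{(j)}\|,\qquad\|\cR^{(j+1)}-\cR^{(j)}\|\le e^8\delta/\lambda .
\]
A general $\chi_\xi$ is a product of $|\eta|+|l|$ such factors. This proves \eqref{conj}.

Since $\omega^j\nabla=\cR^{(j)}\cL^{1/2}\omega^j$, it follows that
\begin{equation}\label{grad}
\|\omega^j\nabla f\|_{L^2}\approx\|\nabla\omega^jf\|_{L^2}.
\end{equation}
By \eqref{conj}, \eqref{grad} and the product rule, for $\varphi\in\{g-1,\ g^{-1}-1,\ \mu^{-1}g^{-1}\p_tg\}$ we have
\begin{equation}\label{mult}
\|\varphi^{(j)}\|_{L^2\to L^2}+\|\varphi^{(j)}\|_{H^1\to H^1}\lesssim\delta .
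\end{equation}

\textbf{Proof of (a):} Let $\omega_\flat=1-\lambda^{-2}\Delta$. Then $\omega\omega_\flat^{-1}=1+(g-1)(1-\omega_\flat^{-1})$. The operator $\omega^n\omega_\flat^{-n}$ is the ordered product of the factors $\omega_\flat^j(\omega\omega_\flat^{-1})\omega_\flat^{-j}$, $0\le j<n$. The logarithm of the symbol of $\omega_\flat$ is $\lambda^{-1}$-Lipschitz, so each factor is $1+O(\delta)$ on $L^2$. Therefore
\begin{equation}\label{flat}
e^{-C\delta n}\|\omega_\flat^nf\|_{L^2}\le\|W_nf\|_{L^2}\le e^{C\delta n}\|\omega_\flat^nf\|_{L^2}.
\end{equation}
With $X=(r|\xi|)^{1/p}/n$, we have $\Psi=c_pnX$ and
\[
\log\big(e^{-n}\omega_\flat^n(\xi)\big)=n\big(\log(1+X^{2p})-1\big).
\]
This is at most $-\frac n2+C\Psi$, which gives the upper bound in (a). For $r|\xi|\ge1$, take $n=\lceil(r|\xi|)^{1/p}/X_p\rceil$, where $X_p$ is a maximizer in the definition of $c_p$. The expression is then $\Psi+O(1)$, and $n\lesssim\Psi$. Using $n=0$ when $r|\xi|<1$, we find
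\begin{equation}\label{lower}
|\hat f(\xi)|\lesssim e^{-(1-C\delta)\Psi(\xi)}\|f\|_0 .
\end{equation}

\textbf{Proof of (b) and (c):} We have $W_n\Delta f=-(g^{-1})^{(n)}\cL W_nf$. By \eqref{mult}, $\|W_n\Delta f\|_{H^j}\approx\|\Delta W_nf\|_{H^j}$ for $j=0,1$. Applying \eqref{grad} to $\p_zf$ and writing $\p_y^2=\Delta-\p_z^2$, we get
\[
\|W_n\nabla^2f\|_{L^2}\approx\|W_n\Delta f\|_{L^2}\approx\|\nabla^2W_nf\|_{L^2}.
\]
Applied to $\nabla f$, this gives $\|W_n\nabla^3f\|_{L^2}\approx\|\nabla W_n\Delta f\|_{L^2}$. The first claim of (b) follows.

On the spectral subspace $\{\cL\le L^2\}$, with $L\le1/r$, all $W_n$ are bounded by $e$. Splitting $f$ accordingly yields
\begin{equation}\label{poinc}
\|f\|_0\lesssim\|f\|_{L^2}+L^{-1}\|\nabla f\|_0 .
\end{equation}
With $L=1$ and Poincar\'e's inequality, this completes (b). It also gives $\|P_{>L}f\|_0\lesssim L^{-1}\|P_{>L}\nabla f\|_0$. By (a), $\|P_{\le L}f\|_0\lesssim\|f\|_{L^2}$, so $P_{>L}$ is bounded on $\cG^0$. Iteration proves (c).

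\textbf{Proof of (d):} We first show that
\begin{equation}\label{crude}
\|f_1f_2\|_0\lesssim r^{-4}\|f_1\|_0\|f_2\|_0 .
\end{equation}
Normalize $\|f_1\|_0=\|f_2\|_0=1$, and note that $\sum_\xi e^{-c\Psi}\lesssim r^{-2}$. The term $n=0$ is covered by (a).

For $n\ge1$, split $f_j=f_j^{lo}+f_j^{hi}$ according to $X\le\vartheta$ or $X>\vartheta$. If $\vartheta(p)$ is small, then for $X\le\vartheta$ the exponent in \eqref{conj} is at most $12nX^p\le\Psi/4$. By (a), $(f_j^{lo})^{(n)}$ has norm $O(r^{-2})$. Write
\[
f_1f_2=f_1^{lo}f_2+f_2^{lo}f_1-f_1^{lo}f_2^{lo}\cdot1+f_1^{hi}f_2^{hi}.
\]
Since $W_n1=1$, the first three terms satisfy \eqref{crude}.

For the last term, consider the quotient
\[
\frac{\log\big(1+(X_1^p+X_2^p)^2\big)-1}{c_p(X_1+X_2)},\qquad X_1,X_2\ge\vartheta .
\]
It is smaller than $1$, because $(X_1^p+X_2^p)^{1/p}<X_1+X_2$, and it tends to $0$ at infinity. It is therefore at most $1-c$ with $c=c(p)\in(0,1)$. For high frequencies $\xi',\xi''$ we thus have
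\[
e^{-n}\omega_\flat^n(\xi'+\xi'')\le e^{(1-c)(\Psi(\xi')+\Psi(\xi''))},\qquad n\lesssim\Psi(\xi')+\Psi(\xi'').
\]
By \eqref{flat} and \eqref{lower}, $e^{-n}\|W_n(f_1^{hi}f_2^{hi})\|_{L^2}\lesssim e^{-c'n}r^{-4}$ if $\delta$ is small. This proves \eqref{crude}.

Now split $f_1$ at frequency $1/r$. By \eqref{conj}, multiplication by $P_{\le1/r}f_1$ has norm $O(\|\hat f_1\|_{\ell^1})$ on $\cG^0$. For $P_{>1/r}f_1$ we use \eqref{crude} and (c). Together these give $\|f_1f_2\|_0\lesssim\|f_1\|_4\|f_2\|_0$. In each term of the Leibniz formula one of the two factors has four derivatives to spare, and (d) follows.

\textbf{Proof of (e):} The expression in (e) equals $S\cL W_nf$, where
\[
S=\sum_{j=0}^{n-1}\Big(\p_t\lambda^{-2}+\lambda^{-2}(g^{-1}\p_tg)^{(j)}\Big)\omega^{-1}+\nu'(1-g^{-1})^{(n)} .
\]
Here $n|\p_t\lambda^{-2}|\le|\p_tr^2|\le\delta\mu$ and $n\lambda^{-2}\le1$. By \eqref{mult}, $S$ has norm $O(\delta\mu)$ on $L^2$ and on $H^1$.
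\end{proof}

On a time interval starting at $t_0$, with $r(t_0)=0$, define
\begin{gather*}
\|f\|_{Y^j}=\|f\|_{L^\infty\cG^j}+\mu^{1/2}\|\nabla f\|_{L^2\cG^j},\qquad\|f\|_{\cF^j}=\mu^{-1/2}\|f\|_{L^2\cG^{j-1}},\\
\|f\|_{Z^j}=\|f\|_{Y^j}+\|\p_tf\|_{\cF^j}.
\end{gather*}
By (d), $Z^j$ is an algebra for $j\ge8$. The operator $\p_t-\nu'\Delta$ maps $Z^j$ boundedly to $\cF^j$. Conversely, if $j\ge1$ and the mean of $f$ is constant in time, then
\begin{equation}\label{heat}
\|f\|_{Z^j}\lesssim\|f(t_0)\|_{H^j}+\|(\p_t-\nu'\Delta)f\|_{\cF^j}.
\end{equation}
To see this, let $|\alpha|\le j-1$ and $f_n=W_n\p^\alpha f$. Testing $(\p_t+\nu'\cL)f_n$ with $\cL f_n$ in $L^2(g^{-1})$ gives $\frac12\p_t\|\nabla f_n\|_{L^2}^2+\nu'\|\cL f_n\|^2_{L^2(g^{-1})}$. After decreasing $\delta_0$, the second term absorbs the error in (e). Integrating in time, summing over $n$ with weights $e^{-2n}$ and using (b) proves \eqref{heat}.

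\subsection{Proof of Proposition \ref{prop:low}}
Let $J$ be the least odd integer with $J\ge7+5/(\gamma-1)$, so that $J+4\le N$. Set
\begin{gather*}
t_0=\tfrac12\sigma^{-1/2},\qquad R=\mu^{-1/2},\qquad p=\tfrac{\gamma+1}2,\qquad\Lambda=\mu^{-(\gamma-1)/5},\\
r(t)=R^{-1}\big(8c_p^{-1}R\,\rho(t-t_0)\big)^p .
\end{gather*}
Since $\rho\le\mu^{(\gamma-1)/2}$ and $|\p_t\rho^2|\le\sigma$,
\begin{equation}\label{param}
r\lesssim\mu^{(\gamma-1)/4},\qquad|\p_tr^2|\lesssim\mu^{1+(\gamma-1)/2},\qquad\Lambda^{7-J}\le\mu .
\end{equation}
In particular $r\Lambda\le1$ for small $\mu$. Moreover, $\Psi=8\rho(t-t_0)R(|\xi|/R)^{1/p}$, so that
\begin{equation}\label{dominate}
\Phi(t,0,\eta,l)\le\tfrac12\Psi(t,\xi)\qquad\text{for }t\ge2t_0,\ |\xi|\le R .
\end{equation}

\textbf{Forcing by the modes $k\neq0$:} Let $E^u,E^b$ be the $x$-averages of $NL^u,NL^b$ evaluated at $\uu_{\neq}$. By \eqref{boot} and $\sigma\tau_0^2\lesssim1$, their Fourier coefficients are $O(\eps\langle\xi\rangle e^{-\rho|\xi|-I/2})$. Since $R/t_0\to0$ as $\mu\to0$, Young's inequality gives, for $t\ge t_0$ and small $\mu$,
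\[
C\Psi\le\tfrac12\rho|\xi|+C'\rho R\le\tfrac12\rho|\xi|+\tfrac14I .
\]
By Lemma \ref{lem:calc}(a), $\|(E^u,E^b)\|_J\lesssim\eps\rho^{-J-2}e^{-t\rho/6}$. Here $\rho\ge\rho(t_0)\approx\sigma^{1/4}$ and $t_0\rho(t_0)\approx\sigma^{-1/4}$. The exponential therefore beats every power of $\mu$, and
\begin{equation}\label{force}
\|(E^u,E^b)\|_{\cF^{J+1}}\lesssim\eps
\end{equation}
for any $g$ satisfying \eqref{small}.

\textbf{Separating the streaks:} Let $\Pi$ be the projection onto $l\ne0$. Define $h(t,y,z)$ and $U(t,y)$ on $[t_0,T]$ by the linear system
\begin{align}\label{hU}
\begin{aligned}
(\p_t-\kappa\Delta)h&=(1+\p_yU)\bar b_2-\bar u\cdot\nabla h,&\quad h(t_0)&=\bar b_1(t_0)-b_{av,1},\\
(\p_t-\nu\Delta)U&=(1-\Pi)(\bar b\cdot\nabla h),&U(t_0)&=(1-\Pi)\bar u_1(t_0).
\end{aligned}
\end{align}
Put $v=\bar u-Ue_1$ and $w=\bar b-he_1$. Then $h,U,v$ and $w_2$ have mean zero, and the mean of $w$ is constant. Averaging \eqref{mhd} in $x$ gives
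\begin{align}
(\p_t-\kappa\Delta)w&=w\cdot\nabla v-v\cdot\nabla w+E^b,\label{w}\\
(\p_t-\nu\Delta)v+(1+\p_yU)v_2e_1+\beta\PP(e_3\times v)&=Fe_1+f,\label{v}
\end{align}
where
\[
F=\Pi(w\cdot\nabla h),\qquad f=\PP(w\cdot\nabla w-v\cdot\nabla v+E^u).
\]
We choose the norms by setting
\[
a=1+\frac{\p_yU}{1-\beta},\qquad g=P_{\le\Lambda}(a^{-1}).
\]
On an interval $[t_0,T']\subset[t_0,T]$ consider
\[
\cE=\|v\|_{Y^J}+\|w\|_{Z^{J+1}}+\mu\|(h,U)\|_{Z^{J+2}} .
\]
By \eqref{short} with $N'=J+2$,
\[
\|v(t_0)\|_{H^J}+\|w(t_0)\|_{H^{J+1}}+\mu\|(h,U)(t_0)\|_{H^{J+2}}\lesssim\eps .
\]

We will show that \eqref{small} and $\cE\le\sqrt{\eps\mu}$ imply $\cE\lesssim\eps$. Let us first explain why this gives $\cE\lesssim\eps$ on all of $[t_0,T]$. The coefficients and data of \eqref{hU} are bounded in the Wiener algebra with weight $e^{\rho(t_0)|\xi|}$. By Duhamel's formula, so are $h$ and $U$ on $[t_0,T]$. By Lemma \ref{lem:calc}(a), $\cE$ is therefore finite and continuous in $T'$ as long as \eqref{small} holds. Furthermore, \eqref{hU} gives $\|U\|_{H^J}+\mu^{-1}\|\p_tU\|_{H^J}\lesssim\cE/\mu$. With \eqref{param}, the left side of \eqref{small} is then $O(\mu^{(\gamma-1)/2})$. Both assumptions hold at $t_0$ and improve for small $\mu$, so they persist up to $T$.

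From now on $\cE^2/\mu\le\eps$, and $\cE/\mu$ is small.

\textbf{Magnetic field and zonal flow:} By Lemma \ref{lem:calc}(b), $\PP$ is bounded on $\cG^j$, and
\[
\|v\|_{L^2\cG^{J+1}}\lesssim\mu^{-1/2}\cE,\qquad\|w_2\|_{\cF^{J+2}}\lesssim\mu^{-1}\|w\|_{Y^{J+1}}.
\]
The product estimate (d) gives
\begin{align*}
\|w\cdot\nabla v\|_{\cF^{J+1}}+\|v\cdot\nabla w\|_{\cF^{J+1}}+\|w\cdot\nabla w\|_{\cF^J}+\|v\cdot\nabla v\|_{\cF^J}&\lesssim\cE^2/\mu,\\
\|w_2\p_yU\|_{\cF^{J+2}}+\|v\cdot\nabla h\|_{\cF^{J+2}}+\|w\cdot\nabla h\|_{\cF^{J+2}}&\lesssim\cE^2/\mu^2 .
\end{align*}
With \eqref{force}, this shows $\|f\|_{\cF^J}\lesssim\eps$. Applying $1-\Pi$ to \eqref{v} leaves a heat equation with force $(1-\Pi)f$. We apply \eqref{heat} to this equation, to \eqref{w}, and then to \eqref{hU}, and obtain
\begin{equation}\label{slow}
\|(1-\Pi)v\|_{Y^J}+\|w\|_{Z^{J+1}}+\mu\|(h,U)\|_{Z^{J+2}}\lesssim\eps .
\end{equation}
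Since $Z^{J+1}$ is an algebra, we also have
\begin{equation}\label{Fa}
\|F\|_{Z^{J+1}}\lesssim\cE^2/\mu,\qquad\|a^{\pm1}-1\|_{Z^{J+1}}\lesssim\cE/\mu .
\end{equation}
Write $\mathcal D=\p_t-\nu\Delta$. From $[\mathcal D,a^{-1}]\varphi=(\mathcal Da^{-1})\varphi-2\nu\nabla a^{-1}\cdot\nabla\varphi$ and (d), we get
\begin{equation}\label{comm}
\|[\mathcal D,a^{-1}]\varphi\|_{\cF^j}\lesssim\mu^{-1}\cE\|\varphi\|_{Y^j},\qquad1\le j\le J+1 .
\end{equation}

\textbf{Inertial waves:} Write $\Pi v_\perp=(\p_z\psi,-\p_y\psi)$ with $\psi=\Pi\psi$. Equation \eqref{v} becomes
\[
\mathcal D\Pi v_1+(1-\beta)a\,\p_z\psi=F+\Pi f_1,\qquad\mathcal D\psi+\beta\p_z\Delta^{-1}\Pi v_1=\Delta^{-1}\Pi(\p_zf_2-\p_yf_3).
\]
The force $F$ is too large to be absorbed by diffusion, but \eqref{Fa} shows that it varies slowly. We absorb it into the coupling by passing to
\[
q_1=a^{-1}\Pi v_1,\qquad q_2=\psi-\frac{\p_z^{-1}F}{(1-\beta)a}.
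\]
Then $\|q_1\|_{Y^J}+\|q_2\|_{Y^{J+1}}\lesssim\cE$. With $\cH=-a^{-1}\Delta$, the bounds \eqref{Fa} and \eqref{comm} give
\[
\|\mathcal Dq_1-(\beta-1)\p_zq_2\|_{\cF^J}+\|\mathcal Dq_2-\beta\p_z\cH^{-1}q_1\|_{\cF^{J+1}}\lesssim\eps .
\]

By (b) and (d), on the range of $\Pi$ the operator $\cH$ is an isomorphism from $\cG^{j+2}$ to $\cG^j$ for $0\le j\le J$. It commutes exactly with both coupling terms. Put $Q_j=\cH^{(J-1)/2}q_j$. Since $[\mathcal D,\cH]=-[\mathcal D,a^{-1}]\Delta$, repeated use of \eqref{comm} gives
\[
\|\mathcal DQ_1-(\beta-1)\p_zQ_2\|_{\cF^1}+\|\mathcal DQ_2-\beta\p_z\cH^{-1}Q_1\|_{\cF^2}\lesssim\eps .
\]
At this low level of regularity we may replace $\cH$ by $\cL$. Indeed,
\[
\cH^{-1}-\cL^{-1}=\Delta^{-1}g^{-1}a\,(P_{>\Lambda}a^{-1}),
\]
and $\|P_{>\Lambda}a^{-1}\|_8\lesssim\Lambda^{7-J}\cE/\mu\le\cE$ by (c), \eqref{param} and \eqref{Fa}. Using \eqref{mult}, (b) and (d), we find
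\[
\|\p_z(\cH^{-1}-\cL^{-1})Q_1\|_{\cF^2}\lesssim\mu^{-1/2}\cE\|Q_1\|_{L^2\cG^0}\lesssim\cE^2/\mu\le\eps .
\]

We now apply $W_n$, which commutes with $\p_z$ and $\cL^{-1}$. Up to the forces just estimated and the errors in (e), the functions $Q_{j,n}=W_nQ_j$ solve
\[
(\p_t+\nu\cL)Q_{1,n}=(\beta-1)\p_zQ_{2,n},\qquad(\p_t+\nu\cL)Q_{2,n}=\beta\p_z\cL^{-1}Q_{1,n}.
\]
Test these equations in $L^2(g^{-1})$ with $|\beta|\cL Q_{1,n}$ and $|\beta-1|\cL^2Q_{2,n}$. The coupling terms cancel, because $|\beta|(\beta-1)=|\beta-1|\beta$ and $\p_z\cL$ is skew-adjoint. The time derivatives give
\[
\frac12\frac d{dt}\Big(|\beta|\int|\nabla Q_{1,n}|^2+|\beta-1|\int g|\Delta Q_{2,n}|^2\Big)+O\big(\delta\mu\|Q_{2,n}\|_{H^2}^2\big).
\]
The dissipation is comparable to $\mu\|Q_{1,n}\|_{H^2}^2+\mu\|Q_{2,n}\|_{H^3}^2$. It absorbs the last term and the errors in (e). The forces are paired with it in $L^2$ and $H^1$, respectively. Integrating in time, summing over $n$ and using (b), we obtain
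\[
\|Q_1\|_{Y^1}+\|Q_2\|_{Y^2}\lesssim\eps .
\]
Undoing the changes of unknowns gives $\|\Pi v\|_{Y^J}\lesssim\eps$. Together with \eqref{slow}, this is the required bound $\cE\lesssim\eps$.

\textbf{Conclusion:} We have $\Pi\bar u=\Pi v$. In the range \eqref{bad}, Lemma \ref{lem:calc}(a) and \eqref{dominate} therefore give
\[
|\hat u|\lesssim\eps\langle\xi\rangle^{-J}e^{-\Psi/2}\le\eps\langle\xi\rangle^{-4}e^{-\Phi}.
\]
The bound on $\nabla\bar\uu$ is contained in $\cE\lesssim\eps$. This proves Proposition \ref{prop:low}, and with it Theorem \ref{thm:rot}.\qed

\section{Instability above the threshold}\label{sec:inst}

We finally prove Proposition \ref{prop:inst}.

\subsection{Growth of streaks}
On $\T^3$, for every $\beta$ and $\eps$, the system \eqref{mhd} has the exact solution
\[
u=0,\qquad b=\eps e^{-\kappa t}(t,1,0)\cos z .
\]
For $\beta=0$ it also has the solution $b=0$, $u=\eps e^{-\nu t}(-t,1,0)\cos z$. Their first components reach $\eps/(e\kappa)$ and $\eps/(e\nu)$. Taking $\eps=\mu$ proves the first claim on $\T^3$.

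On $\T\times\R\times\T$ let $\varphi=(0,\p_z,-\p_y)(e^{-y^2}\sin z)$. Take the data $(\delta\mu\varphi,0)$ if $\mu=\nu$, and $(0,\delta\mu\varphi)$ otherwise. At time $1/\mu$, the first component of the linear solution is $\mp\delta e^{\Delta}\varphi_2$. By \eqref{fixed} and $G\lesssim1/\mu$, the nonlinear correction is $O(\delta^2)$ in $L^\infty$. A small fixed $\delta$ gives the claim.

\subsection{Magnetorotational growth}
Let $\beta>1$ and $v,w\in\R^2\times\{0\}$. Consider
\[
u=e^{\lambda t}v\sin z,\qquad b=\alpha e_3+e^{\lambda t}w\cos z .
\]
All terms quadratic in $(v,w)$ vanish, and \eqref{mhd} reduces to
\[
\begin{pmatrix}\lambda+\nu&1-\beta\\ \beta&\lambda+\nu\end{pmatrix}v=-\alpha w,\qquad\begin{pmatrix}\lambda+\kappa&-1\\0&\lambda+\kappa\end{pmatrix}w=\alpha v .
\]
For $\alpha\neq0$ there is a nonzero solution if
\[
\big((\lambda+\nu)(\lambda+\kappa)+\alpha^2\big)^2-\beta\alpha^2+\beta(\beta-1)(\lambda+\kappa)^2=0 .
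\]
Take $\alpha=\sqrt{\beta+3}\,\kappa$. At $\lambda=0$ the left side equals
\[
\kappa^2\big[(\nu+(\beta+3)\kappa)^2-4\beta\big]\le4\kappa^2(1-\beta)<0,
\]
so there is a root $\lambda>0$. Normalizing $|v|+|w|=\kappa$ completes the proof of Proposition \ref{prop:inst}.\qed

\medskip
The exponent $1$ thus separates uniform smallness from departures of order one, for plane as well as for Keplerian shear. Our examples with $b_{av}=0$ eventually decay, and we make no claim about sustained dynamos. In the rotating case, our argument also leaves open the endpoint $\gamma=1$, the optimal regularity, and the limits $\nu/\kappa\to0$ and $\nu/\kappa\to\infty$.

\end{document}
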